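\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oA}{\mathcal{A}}
\newcommand{\oC}{\mathcal{C}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oM}{\mathcal{M}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\oW}{\mathcal{W}}
\newcommand{\oZ}{\mathcal{Z}}
\newcommand{\oAss}{\mathcal{A}\mathit{ss}}
\newcommand{\oEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\iI}{\mathfrak{I}}
\newcommand{\iJ}{\mathfrak{J}}
\newcommand{\iK}{\mathfrak{K}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\dd}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\oo}{\circ}
\newcommand{\act}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ch}[1]{[\![#1]\!]}
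\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{convention}[definition]{Convention}

\title{Resolutions of diagrams over any operad\\ and the Gerstenhaber-Schack complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any operad $\oA$ and any small category, over any commutative ring, we construct a free resolution of the operad for diagrams of $\oA$-algebras whose augmented cotangent complex is isomorphic to the normalized Gerstenhaber-Schack complex.
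We also decide Markl's conjecture on such resolutions: the weak form holds for every operad, and the strong form is false.
\end{abstract}

\section{Introduction}

Diagrams of $\oA$-algebras indexed by a small category $\cC$ are the algebras over a coloured operad $\oA_\cC$.
A free resolution of $\oA_\cC$ tells us what a homotopy coherent diagram is.
It also yields a deformation complex with an $L_\infty$ structure \cite{IB,FMY}.

For associative algebras, there is an older deformation complex, due to Gerstenhaber and Schack \cite{GS}.
Fr\'egier, Markl and Yau \cite{FMY} identified it with the operadic one for a single morphism.
Doubek \cite{D1} proved, in characteristic $0$, that the two have the same cohomology for every $\cC$.
His proof replaces the resolution of the operad by a resolution of an operadic module and computes an $\Ext$.
(A general $\Ext$ formula for the Quillen cohomology of dg operads has since been given by Harpaz and Hoang \cite{HH}.)
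This method produces neither a resolution of $\oA_\cC$ nor the higher brackets.

The expected shape of the resolution is the subject of Markl's Conjecture 31 in \cite{HDA}.
One starts with resolutions $\Fr(X)$ of $\oA$ and $\Fr(F)$ of $\cC$.
The generators should be a copy of $X$ for each object, the generators $F$, and a copy of $X$ for each generator in $F$.
Call the last group $X_F$.
The differential on $X_F$ should be an explicit principal part plus a tail.
In the \emph{strong form} of the conjecture, the tail lies in the ideal generated by the elements of $X_F$ of lower arity.
In the \emph{weak form}, the elements of $F$ of positive degree are added to this ideal.

Doubek \cite{D2} proved the weak form for Koszul operads generated in a single arity and a single degree.
He also conjectured that the bar-cobar resolution of $\cC$ leads to the Gerstenhaber-Schack complex.
The general problem is raised again in \cite{DP} and \cite{Her}.
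Later work went around it.
Hawkins \cite{Haw} constructed an $L_\infty$ structure for diagrams of associative algebras directly, Dinh Van, Hermans and Lowen \cite{DHL} treated prestacks, and Hermans \cite{Her} solved a parallel resolution problem for box operads.

In this paper, we resolve $\oA_\cC$ with no restriction on $\oA$, on $\cC$ or on the ground ring.
The resolution has the shape predicted by the weak form.
It is independent of the choice of tails up to an isomorphism, and it is minimal if the two given resolutions are (Theorem \ref{Resolution}).

Our main result is that, for the bar-cobar resolution of $\cC$, the augmented cotangent complex is \emph{isomorphic} to the normalized Gerstenhaber-Schack complex, with arbitrary coefficients (Theorem \ref{Main}).
Thus the theorem of \cite{D1} holds on the chain level and for every operad.
In characteristic $0$, the Gerstenhaber-Schack complex of a diagram of algebras of any type therefore carries an $L_\infty$ structure describing its deformations.

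The strong form turns out to be false.
For symmetric operads in characteristic $0$, it fails exactly when the minimal model of $\oA$ has a nonzero differential and the resolution of $\cC$ imposes a nontrivial relation (Theorem \ref{Strong}).
A commutative square of Lie algebras is a counterexample.
For non-symmetric operads and the bar-cobar resolution, the strong form is true.
If the operad is moreover Koszul, we give the whole differential by a closed formula (Theorem \ref{Closed}).

For symmetric operads, our tails are constructed by induction and we have no closed formula for them.
We do not compare our brackets with those of \cite{Haw}, and we do not treat PROPs.

\begin{convention}
Unless we say otherwise, every statement is meant both for symmetric and for non-symmetric operads.
Operations of arity $0$ and $1$ are allowed.
We write as if $\oA$ had one colour.
If it has several, take one copy of $\cC$ and of its resolution for each of them; the arguments are the same.
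\end{convention}

\tableofcontents
\bigskip

In \textbf{Section \ref{SecBasics}}, we fix the notation and describe the input of the construction: a resolution of $\oA$, a resolution of $\cC$, and an action of the latter on the generators of the former.

In \textbf{Section \ref{SecResolution}}, we resolve $\oA_\cC$.
The inductive scheme is that of \cite{HDA,D2}.
What removes the restrictions of \cite{D2} is a description of the kernel of the resolving map, Lemma \ref{Recognition}.

In \textbf{Section \ref{SecStrong}}, we find the obstruction to the strong form and decide when it vanishes.
Then we give the closed formula.

In \textbf{Section \ref{SecGS}}, we show that the linear part of the tails can be prescribed.
This identifies the cotangent complex with the Gerstenhaber-Schack complex.

\section{Basics} \label{SecBasics}

The following data are fixed:
\begin{itemize}
\item $k$ is a commutative ring and $\oA$ is a dg operad over $k$.
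\item $\cC$ is a small category with the set of objects $V$. Its $k$-linear span $\oC$ is a $V$-coloured operad concentrated in arity $1$.
\end{itemize}
We use the language of \cite{LV} together with these conventions:
\begin{itemize}
\item Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, and the Koszul sign rule applies. A differential with no other name is denoted $\dd$. A \emph{quism} is a quasi-isomorphism.
\item In the symmetric setting, collections carry actions of the symmetric groups and their maps are equivariant. $\Fr(X)$ is the free operad on $X$.
\item A graded collection is \emph{projective} if it is a direct summand of one with a homogeneous basis permuted freely by the symmetric groups. In the non-symmetric setting, this means that its components are projective $k$-modules. Over a field of characteristic $0$, the condition is empty.
\item A complex is \emph{flat} if tensoring with it preserves acyclicity. Bounded below complexes of projective modules are flat. Flatness passes to sums, summands, tensor products, degreewise split extensions and filtered colimits. Over a field, every complex is flat.
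\end{itemize}

We will use two standard facts.

\begin{lemma} \label{Standard}
\begin{enumerate}
\item Let $X$ be a projective graded collection and $M\to M'$ a quism of collections with flat components. Then $X\oo M\to X\oo M'$ is a quism.
\item Let two complexes have exhaustive increasing filtrations indexed by a well-ordered set. A filtered map which is a quism on the graded pieces is a quism.
\end{enumerate}
\end{lemma}

\begin{proof}
The first map is a retract of a direct sum of tensor products of quisms between flat complexes.
The second claim follows by transfinite induction from the five lemma and the exactness of filtered colimits.
\end{proof}

\subsection{Operadic modules and cotangent complex}

A \textbf{module} over an operad $\oP$ is meant as in \cite{D1}, that is, as an infinitesimal bimodule.
The free module on $Y$ is
$$\oP\br{Y}=\oP\oo_{(1)}(Y\oo\oP).$$
Here $\oP\oo_{(1)}M$ is spanned by the formal composites $a\oo_j m$ and their permutations.
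Each of its components is a direct sum of tensor products of a component of $\oP$ with a component of $M$.

Let $\oR\to\oP$ be a morphism of dg operads and $\oM$ a dg $\oP$-module.
The derivations $\oR\to\oM$ form a complex $\Der(\oR,\oM)$ with $\dd(\theta)=\dd\theta-(-1)^{|\theta|}\theta\dd$.
A family $m=(m_c)$ of unary elements $m_c\in\oM\binom cc$, one for each colour, gives the inner derivation
$$\ad(m)(a):=m\oo_1a-(-1)^{|m||a|}\sum_j a\oo_j m.$$

\begin{definition}
The \textbf{augmented cotangent complex} is
$$C_{aug}(\oR,\oM):=\prod_c\oM\binom cc\op\down\Der(\oR,\oM),\qquad \dd(m,\theta):=(\dd m,\ad(m)-\dd(\theta)).$$
A pair has degree $j$ if $|m|=j$ and $|\theta|=j+1$. Its cohomological degree is $-j$.
The subcomplex given by $m=0$ is the \textbf{cotangent complex} $C(\oR,\oM)$.
\end{definition}

For a free resolution $\oR$ and $\oM=\oEnd_A$, these are, up to sign conventions, the complexes of \cite{D1} computing the augmented and the ordinary operadic cohomology of the algebra $A$.

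\subsection{Operad for diagrams}

The $V$-coloured operad $\oA_\cC$ is generated by $\oC$ and by a copy $\oA_v$ of $\oA$ in each colour $v$.
The relations are $g\,a_v=a_w(g,\ldots,g)$ for $g:v\to w$ in $\cC$ and $a\in\oA$.
Moving all morphisms to the leaves gives
\begin{equation} \label{NormalForm}
\oA_\cC\binom{w}{v_1,\ldots,v_n}=\oA(n)\ot\oC\binom w{v_1}\ot\cdots\ot\oC\binom w{v_n}.
\end{equation}
In particular, $\oA\mapsto\oA_\cC$ preserves quisms.

We fix a quism $\oR=(\Fr(X),d)\to\oA$, where $X=\bigoplus_{i\geq0}X^i$ is projective and
$$dX^i\subset\oR^{<i}:=\Fr(X^{<i}).$$
Every $\oA$ has such a resolution, obtained by attaching free cells in countably many stages.
For a minimal model with $X(0)=X(1)=0$, we take $X^i:=X(i)$.
Put
$$\oP:=\oR_\cC.$$
It suffices to resolve $\oP$.
We write $X_V$ for the sum of the copies of $X$ in the colours $v\in V$, and $x_v$ for the copy of $x\in X$.

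\subsection{Resolutions of categories} \label{SecCategory}

We fix a quism $\gamma:\oE=(\Fr(F),\dd)\to\oC$.
The collection $F=\bigoplus_{q\geq0}F_q$ is concentrated in arity $1$ and has a homogeneous basis, whose elements we call \emph{arrows}.
We assume that $\gamma$ sends arrows of degree $0$ to morphisms of $\cC$.
Then $\oE$ has a basis of words in the arrows.
For each morphism $g$, choose a word $s(g)$ with $\gamma s(g)=g$, taking the empty word for identities.
Let $\eps(r)\in k$ be the sum of the coefficients of $\gamma(r)$.

We call $\oE$ \textbf{homogeneous} if each arrow $f$ is assigned a morphism $\ul f$ with the same source and target, $\ul f=\gamma(f)$ in degree $0$, and $\dd$ preserves the resulting decomposition $\oE=\bigoplus_g\oE^g$.
In this case $\gamma(r)=\eps(r)g$ for $r\in\oE^g$, and $\ol\oE{}^g:=\oE^g\cap\Ker\eps$ is acyclic.

\begin{example} \label{BarCobar}
The normalized \textbf{bar-cobar resolution} $\oW$ has an arrow $\sigma=[f_1|\cdots|f_p]$ of degree $p-1$ for each string
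$$v_0\xleftarrow{f_1}v_1\xleftarrow{f_2}\cdots\xleftarrow{f_p}v_p,\qquad p\geq1,$$
of non-identity morphisms.
We set $[1_v]:=1_v$, and $[f_1|\cdots|f_p]:=0$ if $p\geq2$ and some $f_l$ is an identity.
Further, $\gamma[f]:=f$, $\ul\sigma:=f_1\cdots f_p$ and
$$\dd\sigma:=\sum_{l=1}^{p-1}(-1)^{l-1}\big([f_1|\cdots|f_l][f_{l+1}|\cdots|f_p]-[f_1|\cdots|f_lf_{l+1}|\cdots|f_p]\big).$$

Let $J$ have basis $\mathsf b,\mathsf c$ in degree $0$ and $\mathsf e$ in degree $1$, with $\dd\mathsf e=\mathsf b-\mathsf c$.
Any string of $p$ morphisms defines a chain map $J^{\ot p-1}\to\oW$.
In each gap of the string, $\mathsf e$ puts a bar, $\mathsf b$ breaks the string and $\mathsf c$ composes the two neighbours.
Filter $\oW$ by the total number $p$ of entries in a word.
The graded pieces are sums of copies of $(k\mathsf e\xrightarrow{\cong}k\mathsf b)^{\ot p-1}$, which are acyclic for $p\geq2$.
The part with $p\leq1$ maps isomorphically to $\oC$.
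So $\oW$ is a homogeneous resolution.

Make $J$ a dg coalgebra with $\mathsf b,\mathsf c$ group-like and $\Delta\mathsf e=\mathsf c\ot\mathsf e+\mathsf e\ot\mathsf b$.
Define $\Delta\sigma$ as the image of $\Delta(\mathsf e^{\ot p-1})$ and extend multiplicatively.
This recipe gives $0$ on a string of length $\geq2$ containing an identity.
Indeed, either some gap next to the identity carries $\mathsf e$ in the second factor, or all of them carry $\mathsf e$ in the first factor.
Hence all the maps $J^{\ot p-1}\to\oW$ preserve $\Delta$.
Thus $\Delta$ is a multiplicative coassociative chain map with the counit $\eps$.
This is the cubical diagonal of Serre and Baues \cite{Ba}; compare \cite{D2}.
We denote its iterates by $\Delta_n:\oW^g\to(\oW^g)^{\ot n}$, with $\Delta_0=\eps$ and $\Delta_1=1$.
\end{example}

\subsection{Diagonal actions}

Consider the right dg $\oE$-module $N:=X_V\oo\oE$, whose differential comes from $\oE$ only.

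\begin{definition}
A \textbf{diagonal action} is a left action $\act$ of $\oE$ which makes $N$ a dg bimodule and has the following properties:
\begin{enumerate}
\item it preserves the degree and the upper index $i$ of the factor $X$,
\item $f\act x_v=x_w(f,\ldots,f)$ for each arrow $f:v\to w$ of degree $0$.
\end{enumerate}
Let $\oE$ be homogeneous.
The action is \textbf{counital} if, for $r\in\oE^g$ and $x\in X(n)$, the element $r\act x$ lies in $X(n)\ot(\oE^g)^{\ot n}$, and applying $\eps$ to all but one of the last $n$ factors always gives $(-1)^{|r||x|}x\ot r$.
\end{definition}

We omit the colour of $x$ when it is forced.
To restate counitality, let $Q^g_n\subset(\oE^g)^{\ot n}$ be spanned by the tensors with at least two factors in $\ol\oE{}^g$.
Define an invariant chain map
$$\ell(r):=\eps(r)s(g)^{\ot n}+\sum_{j=1}^n s(g)^{\ot j-1}\ot\big(r-\eps(r)s(g)\big)\ot s(g)^{\ot n-j}.$$
Since $\oE^g=k\,s(g)\op\ol\oE{}^g$, the complex $Q^g_n$ is contractible, and counitality means
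\begin{equation} \label{Counital}
r\act x\equiv(-1)^{|r||x|}x\,\ell(r)\pmod{X(n)\ot Q^g_n}.
\end{equation}

\begin{lemma}
A diagonal action exists. If $\oE$ is homogeneous, a counital one exists.
\end{lemma}

\begin{proof}
We need equivariant maps $x\mapsto f\act x$, one for each arrow, satisfying $\dd(f\act x)=\dd f\act x$.
They are prescribed for $|f|=0$, and we proceed by induction on $|f|$.
The element $\dd f\act x$ is a cycle.
It is killed by the quism $X_V\oo\oE\to X_V\oo\oC$, because $\gamma\dd f=0$.
So it is a boundary, and the projectivity of $X$ gives an equivariant choice of $f\act x$.
This is done separately for each degree and each upper index in $X$.

Counitality is preserved by products, so it suffices to arrange it for arrows.
By induction, $\dd f\act x-(-1)^{|\dd f||x|}x\,\ell(\dd f)$ is a cycle in $X(n)\ot Q^g_n$.
Choose an equivariant primitive there and add $(-1)^{|f||x|}x\,\ell(f)$ to it.
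\end{proof}

\begin{example} \label{Actions}
\begin{enumerate}
\item For non-symmetric operads and $\oE=\oW$, the formula $r\act x:=(-1)^{|r||x|}x\,\Delta_n(r)$ defines a counital action. We call it the \textbf{cubical action}.
\item Suppose we have multiplicative chain maps $\ch{-}_n:\oE\binom wv\to\oE\binom wv^{\ot n}$ with $\Sigma_n$-invariant values and $\ch f_n=f^{\ot n}$ for arrows of degree $0$.
Then $r\act x:=(-1)^{|r||x|}x\ch r_n$ is a diagonal action, which we call \textbf{symmetric}.
These are the actions used in \cite{HDA,D2}. By \cite{D2}, or by the above proof, they exist over a field of characteristic $0$.
\end{enumerate}
\end{example}

\section{Resolution of the operad for diagrams} \label{SecResolution}

Fix a diagonal action.
For each arrow $f:v\to w$ and each $x\in X$, take a generator $x_f$ of degree $|f|+|x|+1$, with inputs of colour $v$ and output of colour $w$.
It depends linearly and equivariantly on $x$.
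These generators span a collection $X_F$, and we put
$$Y:=F\op X_V\op X_F,\qquad\oD:=\Fr(Y).$$
Vertices decorated by $X_V\op X_F$ will be called \emph{big}.
Extend $\gamma$ to a morphism $\gamma:\oD\to\oP$ by $\gamma(x_v):=x_v$ and $\gamma(x_f):=0$.
Let
$$\iK:=\Ker\gamma,\qquad\iI:=(F_{\geq1}\op X_F),\qquad\iJ:=(X_F),$$
where the brackets denote the generated ideals.
Thus $\iJ\subset\iI\subset\iK$.
The superscript $<i$ indicates the same objects built from $X^{<i}$ in place of $X$.

\subsection{Principal part}

Let $B:=\oE\oo(X_V\op X_F)\oo\oE\subset\oD$ be spanned by the trees with exactly one big vertex.
For $r\in\oE$ and $\nu\in N$, define $\br{r,\nu}\in B$ by
\begin{gather}
\br{1,\nu}:=0,\qquad\br{f,x(e_1,\ldots,e_n)}:=x_f(e_1,\ldots,e_n)\quad\mbox{for an arrow }f,\nonumber\\
\br{rr',\nu}:=\br{r,r'\act\nu}+(-1)^{|r|}r\br{r',\nu}. \label{Bracket}
\end{gather}
The \textbf{principal part} is the derivation $D_0$ of $\oD$ given, for $f:v\to w$, by
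$$D_0f:=\dd f,\qquad D_0x_v:=0,\qquad D_0x_f:=f\,x_v-f\act x_v-\br{\dd f,x_v}.$$
For symmetric actions, this is the principal part of \cite{HDA,D2}, up to the signs of the generators $x_f$.
Notice that $\gamma D_0=0$.

\begin{lemma} \label{Principal}
$D_0^2=0$, and the inclusion $N\to(B,D_0)$ is a homotopy equivalence of right dg $\oE$-modules.
\end{lemma}

\begin{proof}
We claim that, for all $r$ and $\nu$,
\begin{equation} \label{DBracket}
D_0\br{r,\nu}=r\nu-r\act\nu-\br{\dd r,\nu}-(-1)^{|r|}\br{r,\dd\nu}.
\end{equation}
This holds for identities and arrows.
If it holds for $r$ and $r'$, then by \eqref{Bracket} both sides for $rr'$ are equal to
\begin{multline*}
rr'\nu-rr'\act\nu-\br{\dd r,r'\act\nu}-(-1)^{|r|}\br{r,\dd(r'\act\nu)}\\
+(-1)^{|r|}(\dd r)\br{r',\nu}-r\br{\dd r',\nu}-(-1)^{|r'|}r\br{r',\dd\nu}.
\end{multline*}
This proves \eqref{DBracket}.
Taking $r=\dd f$ and $\nu=x$ gives $D_0^2x_f=0$.

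Write $B=(\oE\oo N)\op(\oE\oo X_F\oo\oE)$.
Define right module maps $\pi_0:B\to N$ and $h:B\to B$ by $\pi_0(r\nu):=r\act\nu$ and $h(r\nu):=\br{r,\nu}$, both being zero on the second summand.
Then $\pi_0$ is a chain map which is the identity on $N$.
We have $D_0h+hD_0=1-\pi_0$.
On the first summand, this is \eqref{DBracket}.
On the second summand, it follows from
$$hD_0(r\br{f,\nu})=(-1)^{|r|}\big(\br{rf,\nu}-\br{r,f\act\nu}\big)=r\br{f,\nu}.\qedhere$$
\end{proof}

The lemma is a form of the usual two-term resolution of a module over a free algebra.

\subsection{Tails}

\begin{definition}
A differential $D=D_0+\tau$ on $\oD$ is \textbf{admissible} if the derivation $\tau$ satisfies
$$\tau f=0,\qquad\tau x_v=(dx)_v,\qquad\tau x_f\in\iI^{<i}\quad\mbox{for }x\in X^i.$$
The elements $\tau x_f$ are the \textbf{tails}.
\end{definition}

For an admissible $D$, the map $\gamma$ commutes with the differentials.
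We well-order the groups of generators as follows.
First come $F_0,F_1,\ldots$.
Then, for $i=0,1,\ldots$ in turn, comes $X^i_V$, followed by the $x_f$ with $x\in X^i$ and $|f|=0,1,\ldots$.
The differential of each generator involves only earlier groups.
Hence $(\oD,D)$ is cofibrant.

\begin{theorem} \label{Resolution}
\begin{enumerate}
\item An admissible differential exists.
\item For every admissible $D$, the composite $(\oD,D)\xrightarrow{\gamma}\oP\to\oA_\cC$ is a quism.
\item Any two admissible differentials with the same principal part are related by an automorphism of $\oD$ over $\oP$ which fixes $F$ and $X_V$.
\item If $X(0)=X(1)=0$, $X^i=X(i)$ and $\dd F$ is decomposable, then $DY$ is decomposable. That is, $\oD$ is minimal.
\end{enumerate}
\end{theorem}

For a minimal model $\oR$ and a symmetric action, parts 1 and 2 are the weak form of Markl's conjecture.

\begin{example} \label{Square}
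Let $\cC$ be the commutative square.
It is resolved by arrows $f,f',g,g'$ of degree $0$ and an arrow $H$ with $\dd H=ff'-gg'$.
For a binary $x\in X^2$ of degree $0$ in a minimal model, we can take zero tails:
\begin{align*}
Dx_f&=fx-x(f,f),\\
Dx_H&=Hx-H\act x-x_f(f',f')-fx_{f'}+x_g(g',g')+gx_{g'}.
\end{align*}
\end{example}

The theorem rests on the following lemma.

\begin{lemma} \label{Recognition}
Let $D$ be admissible.
Then $\gamma:\oD\to\oP$ is a surjective quism between collections with flat components, and
$$\iK=\iI+D\iI.$$
Consequently, every cycle in $\iK$ is the boundary of an element of $\iI$.
\end{lemma}

\begin{proof}
To a tree, assign the sequence $(m_0,m_1,\ldots)$, where $m_i$ counts the big vertices coming from $X^i$.
Compare two sequences at the largest index where they differ.
This is a well-ordering.
The maps $D_0$ and $\gamma$ preserve the sequence, while $\tau$ and $d$ lower it.
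The graded pieces of the resulting filtrations split, according to the total degree of the elements of $X$ involved, into bounded below complexes of projective modules.
This proves flatness.
By Lemma \ref{Standard}, it remains to show that
$$\gamma:(\oD,D_0)\to(\oP,0)$$
is a quism.

We use induction on height, as is done in \cite{D1} for algebras with a derivation.
Let $\oD_{(h)}$ and $\oP_{(h)}$ be spanned by the trees in which every path from the root meets at most $h$ big vertices.
Then $\oD_{(0)}=\oE$, $\oP_{(0)}=\oC$ and
$$\oD_{(h+1)}=\oE\op(B\oo_\oE\oD_{(h)}),\qquad\oP_{(h+1)}=\oC\op(X_V\oo\oP_{(h)})$$
as complexes.
The functor $-\oo_\oE\oD_{(h)}$ is linear, so it preserves homotopies.
By Lemma \ref{Principal}, the inclusion
$$X_V\oo\oD_{(h)}=N\oo_\oE\oD_{(h)}\to B\oo_\oE\oD_{(h)}$$
is therefore a quism.
Its composite with $\gamma$ is $X_V\oo\oD_{(h)}\to X_V\oo\oP_{(h)}$.
This is a quism by the induction hypothesis and Lemma \ref{Standard}.
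So $\gamma$ is a quism in each height, and hence on the union.
It is surjective by \eqref{NormalForm}.

By the Leibniz rule, $\iI+D\iI$ is an ideal, and it lies in $\iK$.
It contains $X_F$ and the kernel of $\oE\to\oC$.
For $|f|=0$, it also contains $fx_v-x_w(f,\ldots,f)=Dx_f-\tau x_f$.
These are all the relations defining $\oP$, so $\iK=\iI+D\iI$.

Finally, $\iK$ is acyclic.
So a cycle in $\iK$ has the form $D(a+Db)=Da$ with $a,b\in\iI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Resolution}]
Part 2 follows from Lemma \ref{Recognition} and \eqref{NormalForm}.

For part 1, we define the tails by induction along the well-ordering.
Let $x\in X^i$.
Assume that $D$ is defined, squares to zero and commutes with $\gamma$ on the suboperad generated by the groups preceding $x_f$.
This suboperad contains $D_0x_f$ and $\oD^{<i}$.
The condition $D^2x_f=0$ reads
\begin{equation} \label{Obstruction}
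D(\tau x_f)=\varphi,\qquad\mbox{where}\quad\varphi:=-DD_0x_f=-\tau D_0x_f.
\end{equation}
The first expression for $\varphi$ shows that $D\varphi=0$ and $\gamma\varphi=-d\gamma D_0x_f=0$.
The second shows that $\varphi\in\oD^{<i}$, because each tree in $D_0x_f$ has just one big vertex, and that vertex comes from $X^i$.
By Lemma \ref{Recognition} for $\oD^{<i}$, equation \eqref{Obstruction} has a solution in $\iI^{<i}$.
As $\varphi$ is linear and equivariant in $x$ and $X^i$ is projective, the solution can be chosen linear and equivariant too.

For part 3, let $D'=D_0+\tau'$ be another admissible differential.
We construct $\Phi:(\oD,D)\to(\oD,D')$ by the same induction, in the form
$$\Phi x_f=x_f+\kappa x_f,\qquad\kappa x_f\in\iK^{<i}.$$
We have to solve $D'\kappa x_f=\Phi Dx_f-D'x_f$.
The right-hand side is a $D'$-cycle by induction.
It equals $(\Phi-1)D_0x_f+\Phi\tau x_f-\tau'x_f$, which lies in $\iK^{<i}$.
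This ideal is acyclic, so an equivariant solution exists.
The map $\Phi$ is unitriangular, hence invertible, and $\gamma\Phi=\gamma$.

For part 4, let $x$ have arity $n\geq2$.
The elements $dx$ and $\tau x_f$ have arity $n$ and are composed of generators of smaller arity, so they are decomposable.
For a nonempty word $r$, the element $r\act x$ is decomposable by the two properties of a diagonal action.
By \eqref{Bracket}, so is $\br{\dd f,x}$.
Hence $D_0x_f$ is decomposable.
\end{proof}

\section{The strong form of Markl's conjecture} \label{SecStrong}

\subsection{The obstruction}

Call an admissible differential \textbf{strong} if $\tau x_f\in\iJ^{<i}$ for all $x\in X^i$.
For a minimal model, this says that the tail of an $n$-ary generator lies in the ideal generated by $X_F(<n)$.
This is the condition in Markl's theorem on a single morphism \cite[Theorem 7]{HDA}.
By the \emph{strong form} of the conjecture, we mean precisely the existence of a strong differential.

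Let $\pi:\oD\to\oQ$ be the quotient of the graded operad $\oD$ by $X_F$ and by all the elements $fx-f\act x$.
Then
\begin{equation} \label{QForm}
\oQ\cong\Fr(X_V)\oo\oE.
\end{equation}
Indeed, the relations move all arrows to the leaves, so the natural map from the right-hand side to $\oQ$ is onto.
By induction on height, the rule $r\cdot x(t_1,\ldots,t_n):=(r\act x)(t_1,\ldots,t_n)$ makes the right-hand side a left $\oQ$-module.
Acting on the units gives the inverse map.

\begin{lemma} \label{Criterion}
A strong differential exists if and only if
\begin{equation} \label{Star}
\pi\tau(fx-f\act x)=0\quad\mbox{for all arrows $f$ and all }x\in X.
\end{equation}
This condition involves only $\tau x_v=(dx)_v$, and not the tails.
\end{lemma}

\begin{proof}
If $D$ is strong, then $\pi Dx_f=0$, and therefore $\pi D\iJ=0$.
Applying $\pi$ to $D^2x_f=0$ gives $\pi D(fx-f\act x)=0$.
Since $\pi D_0(fx-f\act x)=\pi(\dd f\,x-\dd f\act x)=0$, we get \eqref{Star}.

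Conversely, assume \eqref{Star} and repeat the induction in Theorem \ref{Resolution} with strong tails.
On $\oD^{<i}$, we have $\Ker\pi=\iJ^{<i}+D\iJ^{<i}$, so $\oQ^{<i}$ is a dg operad.
The map $\oQ^{<i}\to\oP^{<i}$ is a quism by \eqref{QForm} and \eqref{NormalForm}.
Lemma \ref{Recognition} then implies that $\Ker\pi$ is acyclic.
So each of its cycles is the boundary of an element of $\iJ^{<i}$.
The cycle
$$\varphi=-\tau(fx-f\act x)+\tau\br{\dd f,x}$$
of \eqref{Obstruction} lies in $\Ker\pi$: the first term by \eqref{Star}, the second by induction.
\end{proof}

\begin{theorem} \label{Strong}
\begin{enumerate}
\item For non-symmetric operads, $\oE=\oW$ and the cubical action, a strong differential always exists.
\item Let $k$ be a field of characteristic $0$, and let $\oR$ be a symmetric minimal model with $X(0)=X(1)=0$.
A symmetric action admitting a strong differential exists if and only if $d=0$ or $\dd F_1=0$.
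\end{enumerate}
\end{theorem}

\begin{example}
Let's return to the square of Example \ref{Square} and take the operad for Lie algebras.
Each $X(n)$ is one-dimensional, so equivariance forces every diagonal action to be symmetric.
Since $d\neq0$ and $\dd H\neq0$, no strong differential exists, whatever the action.
The same holds for the resolution of a single morphism by arrows $f,g,H$ with $\dd H=f-g$.
\end{example}

\begin{proof}[Proof of Theorem \ref{Strong}]
In part 1, coassociativity and the counit give $r\cdot a=(-1)^{|r||a|}a\,\Delta_n(r)$ in $\oQ$ for every $a\in\Fr(X)(n)$.
Taking $a=dx$ yields \eqref{Star}.

In part 2, decompose $\Fr(X)(n)$ according to the underlying trees $T$ with labelled leaves.
Let $\ch{-}_T$ be the composite of the maps $\ch{-}_m$ along $T$. It is well defined because they are symmetric.
For $a$ in the summand of $T$, we have $r\cdot a=(-1)^{|r||a|}a\ch r_T$ in $\oQ$.
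So by \eqref{QForm}, condition \eqref{Star} is equivalent to
\begin{equation} \label{TreeCondition}
\ch f_T=\ch f_n\quad\mbox{for every arrow $f$ and every tree $T$ occurring in }dX(n).
\end{equation}

If $d=0$, there is nothing to check.
If $\dd F_1=0$, then $\ch f_n:=0$ for $|f|>0$ and $n\geq2$ defines a symmetric action, and it satisfies \eqref{TreeCondition}.

Now let $d\neq0$ and let $H:v\to w$ be an arrow of degree $1$ with $\dd H\neq0$.
We show that \eqref{TreeCondition} fails for every symmetric action.
Let $E^*$ be the linear dual of $\oE\binom wv$.
The transposes $\mu_m:(E^*)^{\ot m}\to E^*$ of $\ch{-}_m$ are symmetric chain maps.
In degree $0$, they are the pointwise products of functions on the set of words.
The constant function $\eps$ is closed.
Let $\chi$ be the characteristic function of a word occurring in $\dd H$, and let $\xi:=\chi\oo\dd$.
Then $\xi(H)\neq0$.
For $1\leq a\leq m$, we have $\mu_m(\chi^{\ot a}\ot\eps^{\ot m-a})=\chi$.
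Differentiating and using the symmetry, we obtain
\begin{equation} \label{OneOverA}
\mu_m(\xi\ot\chi^{\ot a-1}\ot\eps^{\ot m-a})=\xi/a.
\end{equation}

Let $T$ occur in $dX(n)$.
It has at least two vertices, and each has at least two inputs.
So some branch at the root vertex has two or more leaves.
Put $\chi$ on two of them.
Put $\xi$ on a leaf of another branch, and $\eps$ on all remaining leaves.
Now evaluate the transpose of $\ch{-}_T$.
The first branch gives $\chi$.
The second gives $\xi$, by \eqref{OneOverA} with $a=1$.
Any other branch gives $\eps$.
Hence the root gives $\xi/2$.
But $\mu_n$ takes the value $\xi/3$ on the same arguments.
Therefore $\ch H_T\neq\ch H_n$.
\end{proof}

\subsection{A closed formula}

Let $\oZ$ be a non-symmetric graded cooperad with projective components, $\oZ(0)=0$ and $\oZ(1)=k$.
Let $\oR$ be its cobar construction.
Thus $X=\down\oZ(\geq2)$ and
$$d\down z=-\sum(-1)^{|z'|}\down z'\oo_j\down z'',$$
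where $\sum z'\oo_jz''$ is the reduced infinitesimal decomposition of $z$.
This covers the minimal models of non-symmetric Koszul operads generated in arities $\geq2$, in particular that of $\oAss$.
Take $\oE=\oW$ with the cubical action.

It is convenient to let $\oD$ act on the free graded $\oD$-algebra $A=\bigoplus_vA_v$ with countably many generators of degree $0$ in each colour.
This action is faithful.
A derivation $D$ of $\oD$ induces a map $\dd_A$ vanishing on the generators of $A$, and $D$ acts on operations as $[\dd_A,-]$.

Let $\oZ(A_v)=\bigoplus_n\oZ(n)\ot A_v^{\ot n}$ be the cofree conilpotent coalgebra, with the structure map $\Delta_\oZ$.
Define $b_v:\oZ(A_v)\to A_v$ to be zero in arity $1$ and $b_v(z\ot a):=(\down z)_v(a)$ in higher arities.
Let $\beta_v$ be the coderivation extending $b_v$.

For $r\in\oW\binom wv$, we define a map $U(r):\oZ(A_v)\to\oZ(A_w)$, whose projection to $A_w$ is denoted $u(r)$.
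We require $U$ to preserve identities and products.
For an arrow $\sigma$, put
\begin{gather}
u(\sigma)|_{A_v}:=\sigma,\qquad u(\sigma)(z\ot a):=(-1)^{|\sigma|}(\down z)_\sigma(a)\quad\mbox{for }z\in\oZ(\geq2),\nonumber\\
U(\sigma):=\sum_m\big(1_{\oZ(m)}\ot u^{\ot m}(\Delta_m\sigma)\big)\Delta_\oZ. \label{Measuring}
\end{gather}
Each tensor factor in $\Delta_m\sigma$ is either $\sigma$ or a word in shorter strings.
So this is a definition by induction on the length of $\sigma$.

\begin{theorem} \label{Closed}
The formulas $D\sigma=\dd\sigma$, $Dx_v=(dx)_v$ and
\begin{equation} \label{ClosedFormula}
Du(\sigma)=u(\dd\sigma)-b_wU(\sigma)+(-1)^{|\sigma|}u(\sigma)\beta_v\qquad(\sigma:v\to w)
\end{equation}
define a strong admissible differential, and hence a resolution of $\oA_\cC$.
\end{theorem}

\begin{proof}
First, $U$ is a measuring in the sense of Sweedler \cite{Sw}:
$$\Delta_\oZ U(r)=\sum_m\big(1_{\oZ(m)}\ot U^{\ot m}(\Delta_mr)\big)\Delta_\oZ.$$
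This identity implies \eqref{Measuring} for $r$, and it passes to products since $\Delta$ is multiplicative.
For an arrow, it follows from \eqref{Measuring} for the factors of $\Delta_m\sigma$ and from the coassociativity of $\Delta$ and $\Delta_\oZ$.
So it holds for all $r$, by induction on the length of the strings involved.

Put $\hat\beta:=\dd_A+\beta$.
The formula for $d$ says that $\hat\beta^2=\dd_A^2$.
Let $E(r):=[\hat\beta,U(r)]-U(\dd r)$, and let $e(r)$ be its projection to $A$.
Equation \eqref{ClosedFormula} says that $e(\sigma)=0$.
We have $E(rr')=E(r)U(r')+(-1)^{|r|}U(r)E(r')$.
Since $\hat\beta$ is a coderivation and $\Delta_m$ is a chain map,
$$E(\sigma)=\sum_{m,j}\big(1_{\oZ(m)}\ot(u^{\ot j-1}\ot e\ot u^{\ot m-j})(\Delta_m\sigma)\big)\Delta_\oZ.$$
The same induction now gives $E=0$.
Therefore $[\dd_A^2,U(\sigma)]=[\hat\beta,[\hat\beta,U(\sigma)]]=U(\dd^2\sigma)=0$, that is, $D^2=0$.

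It remains to identify the principal part.
Let $x=\down z$ have arity $n$.
The terms of $u(r)(z\ot-)$ with one big vertex satisfy the recursion \eqref{Bracket} after multiplication by $(-1)^{|r|}$.
So they add up to $(-1)^{|r|}\br{r,x}$.
Hence the terms of \eqref{ClosedFormula} with one big vertex give
$$\sigma x-(-1)^{|\sigma||x|}x\,\Delta_n(\sigma)-\br{\dd\sigma,x}=D_0x_\sigma.$$
Every other term has at least two big vertices, so all of them have arity $<n$.
At most one of them is decorated by $X_V$.
Thus the tail lies in $\iJ^{<n}$.
\end{proof}

\section{Gerstenhaber-Schack complex is the cotangent complex} \label{SecGS}

We return to an arbitrary $\oR$, symmetric or not.

\subsection{Gerstenhaber-Schack complex for an operad}

Let $\oM$ be a dg $\oP$-module, for example $\oEnd_A$ for a diagram $A$ of $\oA$-algebras.
For a morphism $g:v\to w$, the collection $\oM_g(n):=\oM\binom{w}{v,\ldots,v}$ is a dg $\oR$-module via
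$$m\oo_ja:=m\oo_ja_v,\qquad a\oo_jm:=a_w(g,\ldots,g,m,g,\ldots,g).$$
For composable morphisms $g',g,g''$, the formula
$$g'\cdot m\cdot g'':=g'\oo m\oo(g'',\ldots,g'')$$
defines a morphism of $\oR$-modules $\oM_g\to\oM_{g'gg''}$.
Both claims follow from the relations of $\oP$.
We extend the dot notation linearly to $\oC$ and use it for cochains as well.
Thus $g\mapsto C_{aug}(\oR,\oM_g)$ is a natural system in the sense of Baues and Wirsching \cite{BW}.

\begin{definition}
A cochain of the normalized \textbf{Gerstenhaber-Schack complex} $C_{GS}(\oM)$ of degree $j$ is a family of elements
$$c_\sigma\in C_{aug}(\oR,\oM_{\ul\sigma})_{j+p},$$
indexed by the strings $\sigma=[f_1|\cdots|f_p]$, $p\geq0$, and vanishing whenever some $f_l$ is an identity.
For $p=0$, a string is an object $v$ and $\ul\sigma=1_v$.
The differential is $(-1)^p\dd c_\sigma+(bc)_\sigma$, where
$$(bc)_\sigma:=f_1\cdot c_{[f_2|\cdots|f_p]}+\sum_{l=1}^{p-1}(-1)^lc_{[f_1|\cdots|f_lf_{l+1}|\cdots|f_p]}+(-1)^pc_{[f_1|\cdots|f_{p-1}]}\cdot f_p.$$
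For $f:v\to w$, this means $(bc)_{[f]}=f\cdot c_v-c_w\cdot f$, and $(bc)_v=0$.
\end{definition}

By the normalization theorem for cosimplicial objects, dropping the vanishing condition does not change the cohomology.

\begin{theorem} \label{Main}
Let $\oE=\oW$, let the action be counital and let $D$ be any admissible differential.
Then there is an isomorphism of complexes
$$C_{aug}(\oD,\oM)\cong C_{GS}(\oM),$$
natural in $\oM$.
The subcomplex $C(\oD,\oM)$ corresponds to the cochains whose components in $\prod_v\oM\binom vv$ vanish.
\end{theorem}

\begin{example}
Let $\oR$ be the minimal model of $\oAss$ and let $A$ be a diagram of associative algebras.
Then $C_{aug}(\oR,(\oEnd_A)_g)$ is the Hochschild complex with the terms $\Hom_k(A_v^{\ot q+1},A_w)$, $q\geq0$.
So $C_{GS}(\oEnd_A)$ is the normalized version of the complex considered in \cite{D1}, and taking cohomology recovers the theorem proved there.
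For Lie or commutative algebras in characteristic $0$, the columns are the Chevalley-Eilenberg or Harrison complexes in arities $\geq1$.
\end{example}

The proof occupies the next two sections.
It works for any homogeneous $\oE$, and gives the complex \eqref{GeneralGS} below.

\subsection{Linearization}

Let $D$ be admissible.
Let $\Omega:=\oP\br{\delta Y}$ be the free module on a copy of $Y$, and let $\delta:\oD\to\Omega$ be the degree $0$ derivation $y\mapsto\delta y$ along $\gamma$.
We give $\Omega$ the differential for which $\delta$ is a chain map.
Every derivation $\theta:\oD\to\oM$ factors uniquely as $\ol\theta\delta$, where $\ol\theta$ is a module map.

Let $\iK^2$ be the dg ideal spanned by the compositions with at least two factors in $\iK$.
Then $\delta\iK^2=0$, and $\iK/\iK^2$ is a dg $\oP$-module.
The first claim of the next lemma is an operadic analogue of the Magnus embedding; see \cite{Lew} for associative algebras.

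\begin{lemma} \label{Magnus}
$\iK\cap\Ker\delta=\iK^2$, and $\iK^2$ is acyclic.
\end{lemma}

\begin{proof}
Using \eqref{NormalForm}, define $s:\oP\to\oD$ by
$$s\big(a_w(g_1,\ldots,g_n)\big):=a_w(s(g_1),\ldots,s(g_n)).$$
This is an equivariant chain map, it preserves units, and $\gamma s=1$.
Let $\eta:=1-s\gamma:\oD\to\iK$.
Define $\rho:\Omega\to\iK/\iK^2$ by
$$\rho\big(a\oo_j\delta y(a_1,\ldots,a_n)\big):=a\oo_j\eta\big(y(sa_1,\ldots,sa_n)\big).$$
It commutes with the left action of $\oP$.

We claim that $\rho\delta t=\eta t$ for all $t\in\oD$.
This is clear for units.
For $t=y(t_1,\ldots,t_n)$, induction on the number of vertices gives
$$\rho\delta t=y(s\gamma t_1,\ldots,s\gamma t_n)-s\gamma t+\sum_jy(s\gamma t_1,\ldots,\eta t_j,\ldots,s\gamma t_n).$$
Expanding $t=y(s\gamma t_1+\eta t_1,\ldots,s\gamma t_n+\eta t_n)$ modulo $\iK^2$ shows that this equals $t-s\gamma t$, as claimed.
In particular, $\rho\delta$ induces the identity of $\iK/\iK^2$.
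This proves the first assertion.

Let $\ol\oD\cong Y\oo\oD$ be the quotient of $\oD$ by the units.
Consider the chain maps
$$\oD\oo_{(1)}\ol\oD\longrightarrow\oD\br{\delta Y}\longrightarrow\Omega.$$
The first sends $a\oo_jt$ to $a\oo_j\delta t$, with the universal derivation now taking values in $\oD\br{\delta Y}$.
Its source and target are both spanned by trees with one marked vertex.
A tree marked at a vertex goes to the sum of the same tree marked at each vertex of the subtree rooted there.
So the first map is unitriangular, hence an isomorphism.

The second map is induced by $\gamma$ and is surjective.
Filter both sides by the position of the marked generator in the well-ordering.
On the graded pieces, we get the maps
$$\oD\oo_{(1)}(Y'\oo\oD)\to\oP\oo_{(1)}(Y'\oo\oP),$$
where $Y'$ is one group of generators.
They are quisms by Lemmas \ref{Recognition} and \ref{Standard}.
So the composite $\oD\oo_{(1)}\ol\oD\to\Omega$ is a surjective quism.

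Following it by $\rho$ gives the chain map $a\oo_jt\mapsto a\oo_j\eta t$.
Hence $\rho$ is a chain map.
Moreover, this last composite factors through $\oD\oo_{(1)}\iK$, which is acyclic because $\oD$ is flat.
Hence $H_*(\rho)=0$.
As $\rho$ has a right inverse, $\iK/\iK^2$ is acyclic, and so is $\iK^2$.
\end{proof}

\begin{corollary} \label{Solve}
Let $\varphi\in\iK$ be a cycle, and let $\lambda\in\delta\iI$ satisfy $\dd\lambda=\delta\varphi$.
Then there is $\omega\in\iI$ with $D\omega=\varphi$ and $\delta\omega=\lambda$.
\end{corollary}

\begin{proof}
Choose $\omega_0\in\iI$ with $\delta\omega_0=\lambda$.
By Lemma \ref{Magnus}, $\varphi-D\omega_0$ is a cycle in $\iK^2$, so it equals $D\omega_1$ for some $\omega_1\in\iK^2$.
We have $\iK=\iI+D\iI$ and $Da\oo_jDa'=D(a\oo_jDa')$.
So after subtracting a boundary, we may assume $\omega_1\in\iI\cap\iK^2$.
Put $\omega:=\omega_0+\omega_1$.
\end{proof}

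\subsection{Prescribing the linear part of the tails}

Assume from now on that $\oE$ is homogeneous and the action is counital.
A family $c_f$, indexed by the arrows and taking values in a natural system at $\ul f$, extends linearly to each $\oE^g$ by the rules of the Fox calculus:
$$c(1):=0,\qquad c(f):=c_f,\qquad c(rr'):=c(r)\cdot\gamma(r')+\gamma(r)\cdot c(r').$$

For an arrow $f:v\to w$ with $\ul f=g$, we introduce two derivations $\oR\to\Omega_g$.
The first, of degree $|f|+1$, is determined by $S_f(x):=\delta x_f$.
The second, of degree $|f|$, is
$$\Theta_f:=\ad(\delta f)+\gamma(f)\cdot\delta_v-\delta_w\cdot\gamma(f),\qquad\mbox{where }\delta_v(a):=\delta(a_v).$$
The Leibniz rule gives
\begin{equation} \label{Theta}
\Theta_f(a)=\delta\big(f\,a_v-(-1)^{|f||a|}a_w\,\ell(f)\big)\quad\mbox{for all }a\in\oR.
\end{equation}

Expand $\br{r,x}$ by \eqref{Bracket}.
A term in which a letter of positive degree remains outside the generator from $X_F$ lies in $\iK^2$.
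The other terms give $\delta\br{r,x}=S(r)(x)$.
Also $\oR_w\ot Q^g_n\subset\iK^2$.
So by \eqref{Counital} and \eqref{Theta},
\begin{equation} \label{LinearPrincipal}
\delta D_0x_f=\Theta_f(x)-S(\dd f)(x).
\end{equation}

\begin{lemma} \label{Prescribe}
There is an admissible differential satisfying
\begin{equation} \label{LinearTail}
\delta\tau x_f=(-1)^{|f|+1}S_f(dx).
\end{equation}
For such a differential,
\begin{equation} \label{DerIdentity}
\dd(S_f)=\Theta_f-S(\dd f)\quad\mbox{in }\Der(\oR,\Omega_{\ul f}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LinearPrincipal}, equation \eqref{LinearTail} says that \eqref{DerIdentity} holds on the generator $x$.
Both sides of \eqref{DerIdentity} are derivations.
So if \eqref{LinearTail} holds on $X^{<i}$, then \eqref{DerIdentity} holds on $\oR^{<i}$.

We now repeat the induction in Theorem \ref{Resolution}.
Let $x\in X^i$ and let $\varphi$ be the cycle \eqref{Obstruction}.
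We compute $\delta\varphi$ in $\Omega^{<i}$.
By \eqref{Counital} and \eqref{Theta},
$$\delta\tau(fx-f\act x)=(-1)^{|f|}\Theta_f(dx).$$
Next, expand $\tau\br{\dd f,x}$ by \eqref{Bracket}.
The tails lie in $\iK$, so again only those terms survive $\delta$ in which all the remaining letters have degree $0$.
Each of them contains a tail $\tau x_{f'}$ with $|f'|=|f|-1$, for which \eqref{LinearTail} is already known.
Hence
$$\delta\tau\br{\dd f,x}=(-1)^{|f|}S(\dd f)(dx).$$
Since $dx\in\oR^{<i}$ and $d^2=0$, equation \eqref{DerIdentity} gives
$$\delta\varphi=(-1)^{|f|+1}\big(\Theta_f-S(\dd f)\big)(dx)=\dd\lambda,\qquad\lambda:=(-1)^{|f|+1}S_f(dx).$$

The submodule $\delta\iI^{<i}$ contains $\delta X_F^{<i}$, so it contains $\lambda$.
Corollary \ref{Solve}, applied to $\oD^{<i}$, provides a tail satisfying both \eqref{Obstruction} and \eqref{LinearTail}.
The pair $(\varphi,\lambda)$ is linear and equivariant in $x$.
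By projectivity, the tail can be chosen in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By part 3 of Theorem \ref{Resolution}, we may assume that $D$ is as in Lemma \ref{Prescribe}.
Let $(m,\theta)\in C_{aug}(\oD,\oM)$ have degree $j$, and put $t:=j+1=|\theta|$.
Define
\begin{align*}
c_v&:=(m_v,\ol\theta\delta_v)\in C_{aug}(\oR,\oM_{1_v})_j,\\
c_f&:=(\theta(f),(-1)^t\ol\theta S_f)\in C_{aug}(\oR,\oM_{\ul f})_{j+|f|+1}.
\end{align*}
A derivation of a free operad is freely determined by its values on the generators.
So $(m,\theta)\mapsto c$ is a bijection onto the set of all such families.

Let $c'$ correspond to $\dd(m,\theta)=(\dd m,\theta')$, where $\theta'=\ad(m)-\dd(\theta)$.
Clearly $c'_v=\dd c_v$.
For $f:v\to w$, we have
$$\theta'(f)=m_w\cdot\gamma(f)-\gamma(f)\cdot m_v-\dd\theta(f)+(-1)^t\theta(\dd f).$$
The derivation $\ad(m)$ vanishes on $X_F$, since $\gamma$ does.
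So \eqref{DerIdentity} gives
$$\ol{\theta'}S_f=-\dd(\ol\theta S_f)+(-1)^t\Big(\ad(\theta(f))+\gamma(f)\cdot\ol\theta\delta_v-\ol\theta\delta_w\cdot\gamma(f)-\ol\theta S(\dd f)\Big).$$
As $c'_f=(\theta'(f),(-1)^{t-1}\ol{\theta'}S_f)$, these formulas combine to
\begin{equation} \label{GeneralGS}
c'_v=\dd c_v,\qquad c'_f=-\dd c_f+c_w\cdot\gamma(f)-\gamma(f)\cdot c_v+(-1)^{j+1}c(\dd f).
\end{equation}

Now let $\oE=\oW$, and let $\sigma$ have length $p$.
For $p=1$, equation \eqref{GeneralGS} reads $c'_\sigma=-\dd c_\sigma-(bc)_\sigma$.
For $p\geq2$, we have $\gamma(\sigma)=0$.
In $c(\dd\sigma)$, a product of two strings contributes only through a factor of length $1$.
This gives $c(\dd\sigma)=(bc)_\sigma$, and so
$$c'_\sigma=-\dd c_\sigma+(-1)^{j+1}(bc)_\sigma.$$
Finally, for $p\geq1$, multiply $c_\sigma$ by the sign
$$\zeta(p,j):=-(-1)^{(p-1)j+(p-1)(p-2)/2}.$$
We have $\zeta(1,j)=-1$ and $-\zeta(p,j-1)=(-1)^p\zeta(p,j)$.
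For $p\geq2$, also $(-1)^{j+1}\zeta(p,j-1)=\zeta(p-1,j)$.
Hence the differential becomes $(-1)^p\dd+b$.
\end{proof}

For a homogeneous resolution smaller than $\oW$, formula \eqref{GeneralGS} gives a smaller complex.
It has the same cohomology, because it is the augmented cotangent complex of another cofibrant resolution of $\oP$.

\begin{example}
The differential of Theorem \ref{Closed} already satisfies \eqref{LinearTail}.
Write $x'=\down z'$ and $x''=\down z''$.
Terms with two generators from $X_F$ are killed by $\delta$.
By the counit property, the remaining terms of the tail give, in the module $\Omega_{\ul\sigma}$,
$$\delta\tau x_\sigma=\sum\Big((-1)^{|\sigma|+|z'|}\delta x'_\sigma\oo_jx''-(-1)^{|\sigma||z'|}x'\oo_j\delta x''_\sigma\Big)=(-1)^{|\sigma|+1}S_\sigma(dx).$$
So in this case both the resolution and the isomorphism of Theorem \ref{Main} are explicit.
\end{example}

\subsection{Deformations}

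Let $k$ be a field of characteristic $0$.
We use the following result of \cite{IB,FMY,MV}.
Let $\alpha:(\Fr(Y),D)\to\oEnd_A$ be a morphism from a quasi-free coloured operad.
Then the cotangent complex carries an $L_\infty$ structure extending its differential, whose brackets are obtained by polarizing the expressions $Dy$.
For a local Artin algebra $R=k\op\mathfrak m$, the Maurer-Cartan elements with coefficients in $\mathfrak m$ are the morphisms $(\Fr(Y),D)\to\oEnd_A\ot R$ reducing to $\alpha$.

\begin{corollary}
Let $A$ be a diagram of $\oA$-algebras.
Then $C_{GS}(\oEnd_A)$ carries an $L_\infty$ structure extending the Gerstenhaber-Schack differential.
Its Maurer-Cartan elements are the deformations of the complexes $A_v$ together with their $\oD$-algebra structure.
If $\oA$ and $A$ are concentrated in degree $0$ and $X$ is non-negatively graded, they are exactly the deformations of $A$ as a strict diagram of $\oA$-algebras.
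\end{corollary}

\begin{proof}
To include the augmentation, we use the standard device of adjoining a unary generator $t_v$ of degree $-1$ in each colour.
Put
$$D^+t_v:=-t_vt_v,\qquad D^+y:=Dy-\ad(t)(y)\quad\mbox{for }y\in Y.$$
Then $(D^+)^2=0$.
An algebra over the resulting operad $\oD^+$ on the complexes $(A_v,\dd)$ is a $\oD$-algebra on the complexes $(A_v,\dd+t_v)$.
The cotangent complex of $\oD^+$ at $t=0$ is $C_{aug}(\oD,\oEnd_A)$, with $m_v=\pm\theta(t_v)$.
Apply the quoted result and Theorem \ref{Main}.

Under the last hypothesis, $\oD$ is non-negatively graded and $H_0(\oD)=\oA_\cC$.
For degree reasons, every morphism $\oD^+\to\oEnd_A\ot R$ kills the $t_v$ and factors through $H_0(\oD)$.
\end{proof}

\end{document}
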